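\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\gr}{\operatorname{G}}
\newcommand{\GP}[1]{\operatorname{P}_Z(#1)}
\newcommand{\nng}[2]{\operatorname{G}_{#1}^{\ge0}(\R^{#2})}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Connectivity of amplituhedra in every corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amplituhedron $\A_{n,k,m}(Z)$ is a linear image of the totally nonnegative Grassmannian, and it has been conjectured to be a ball. For $k\ge2$, the published results that hold for every positive matrix $Z$ assume $m\le 4$ or that the corank $\ell=n-k-m$ is at most two. We prove results in which $m$ and $\ell$ are both unbounded. Every Grassmann polytope with $k=2$ is simply connected, and $\A_{n,2,m}(Z)$ is $r$-connected once $n\ge 7\ell\binom{r+1}{2}$. The amplituhedron of flags $V_1\subset\dots\subset V_k$ is contractible for all $k$ and $m\geq1$. We also show that every amplituhedron of corank three is homeomorphic to a closed ball.
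\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Introduction}
A point of the Grassmannian $\gr_k(\R^n)$ is \emph{totally nonnegative} if it is the row span of a matrix with nonnegative maximal minors. These points form the space $\nng{k}{n}$, which Postnikov \cite{Postnikov} decomposed into positroid cells. The closure $\bar e$ of a cell $e$ is obtained by requiring the minors that vanish on $e$ to vanish, and it is contractible \cite{RW}. We call a matrix \emph{positive} if all its maximal minors are positive.

\begin{definition}\label{def:main}
Let $k\ge1$, $m\ge0$ and $n\ge k+m$. Let $Z$ be a real $(k+m)\times n$ matrix whose row span contains the rows of a positive $k\times n$ matrix. Then $V\mapsto VZ^\top$ induces a map
\[
\widetilde Z\colon \nng{k}{n}\longrightarrow \gr_k(\R^{k+m}).
\]
The image $\GP{e}=\widetilde Z(\bar e)$ of a closed positroid cell is a \emph{Grassmann polytope} \cite{Lam16}. If $Z$ is positive, the image of all of $\nng{k}{n}$ is the \emph{amplituhedron} $\A_{n,k,m}(Z)$ \cite{AT}. Its \emph{corank} is $\ell=n-k-m$.
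\end{definition}

A positive $Z$ satisfies the hypothesis on the row span; see Section \ref{sec:conventions}.

Amplituhedra with $k=1$ are cyclic polytopes, and all amplituhedra have been conjectured to be closed balls; see \cite{GKL,Lam26}. For arbitrary positive $Z$ and $k\geq2$ there are two lines of results.

The first bounds $m$. Karp \& Williams \cite{KW} proved the conjecture for $m=1$. Lam \cite{Lam26} proved it for $m=4$, building on Even-Zohar, Lakrec \& Tessler \cite{ELT}, and he reports a proof for $m=2$ by Hernandez Juan.

The second bounds the corank. Galashin, Karp \& Lam \cite{GKL} settled $\ell=0$. Blagojevi\'c, Galashin, Pali\'c \& Ziegler \cite{BGPZ} showed that in corank one all Grassmann polytopes are contractible, and that the amplituhedra are balls if $m$ is even. Bloch \& Karp \cite{BK} obtained balls for $\ell\le2$. The papers \cite{GKL,BK} also treat special matrices $Z$ of any corank.

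The argument of \cite{BGPZ} rests on the fibers of $\widetilde Z$ being convex, which is a feature of corank one. In this paper we make no attempt to understand a whole fiber. We study finite tuples of points that lie in a common fiber, and we let the fiber move.

\subsection{Main results}

Our first result applies in every corank. Recall that a connected space is \emph{$r$-connected} if its homotopy groups $\pi_1,\dots,\pi_r$ vanish.

\begin{theorem}\label{thm:connected}
Let $k=2$.
\begin{enumerate}[\rm (i)]
\item Every Grassmann polytope $\GP{e}$, and in particular every amplituhedron $\A_{n,2,m}(Z)$, is simply connected.
\item If $Z$ is positive, $r\ge1$, and $n\ge 7\ell\binom{r+1}{2}$, then $\A_{n,2,m}(Z)$ is $r$-connected.
\end{enumerate}
\end{theorem}

So in each fixed corank the connectivity tends to infinity with $m$, uniformly in $Z$. The second result gives the full conjecture in the first corank beyond \cite{BK}.

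\begin{theorem}\label{thm:ball}
If $Z$ is positive and $n\le k+m+3$, then $\A_{n,k,m}(Z)$ is homeomorphic to a closed ball of dimension $km$.
\end{theorem}

The third result restricts neither $k$ nor the corank. For positive $Z$ and $1\le j\le k$, let $\F_{j,k}(Z)$ be the set of flags
\[
V_jZ^\top\subset V_{j+1}Z^\top\subset\dots\subset V_kZ^\top,
\]
where $V_j\subset\dots\subset V_k$ and $V_i\in\nng{i}{n}$ for all $i$. Such images of nonnegative flag varieties were introduced, for general reductive groups, by Barkley, Karp \& Xie \cite{BKX} under the name \emph{flag amplituhedra}.

\begin{theorem}\label{thm:flags}
Let $Z$ be a positive $(k+m)\times n$ matrix with $m\ge1$, and let $1\le j\le k$. The forgetful map $\F_{j,k}(Z)\to\A_{n,j,k+m-j}(Z)$ is a homotopy equivalence. In particular, $\F_{1,k}(Z)$ is contractible.
\end{theorem}

These theorems do not decide the ball conjecture. The connectivity in Theorem \ref{thm:connected} is about $\sqrt{2n/(7\ell)}$, far below the dimension $2m$. For $k\ge3$ and $\ell\ge4$ we prove nothing new about the amplituhedron itself.

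\medskip
As in \cite{BGPZ}, our topological tool is a theorem of Smale. Compact semi-algebraic sets can be triangulated \cite[Thm.\,9.2.1]{BCR}, so \cite[Main Thm.]{Smale} and \cite[Thm.\,1]{Whitehead} give the following.

\begin{theorem}[Smale, Whitehead]\label{thm:Smale}
Let $f\colon X\to Y$ be a continuous semi-algebraic surjection of compact semi-algebraic sets, one of which is connected, and let $r\ge1$. If all fibers of $f$ are $(r-1)$-connected, then both sets are connected, and $\pi_i(X)\to\pi_i(Y)$ is bijective for $i<r$ and surjective for $i=r$. If all fibers are contractible, then $f$ is a homotopy equivalence.
\end{theorem}

Let $k=2$, and fix a positive $2\times n$ matrix $R$ whose rows lie in the row span of $Z$. By the Cauchy--Binet formula, $\det(VR^\top)>0$ for every $2\times n$ matrix $V$ of rank two with nonnegative minors. Hence every point of $\nng{2}{n}$ has a unique representative in
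\[
B=\{V\in\R^{2\times n} : \text{all $2\times2$ minors of $V$ are nonnegative and } VR^\top=I\},
\]
and we identify $\nng{2}{n}$ with $B$. Two matrices $V,V'\in B$ have the same image under $\widetilde Z$ if and only if $VZ^\top=V'Z^\top$. Put
\[
\T_j(e)=\{(V^1,\dots,V^j)\in\bar e^{\,j} : V^1Z^\top=\dots=V^jZ^\top\},
\]
and write $\T_j$ when $\bar e=B$.

\begin{theorem}\label{thm:tuples}
Let $k=2$.
\begin{enumerate}[\rm (i)]
\item The space $\T_2(e)$ is path connected for every positroid cell $e$.
\item If $Z$ is positive, $\ell\ge2$, $j\ge2$, and $n\ge7\ell\binom j2$, then $\T_j$ is contractible.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{thm:tuples} in Section \ref{sec:tuples}, and deduce Theorem \ref{thm:connected} from it now. Recovering the topology of an image from the fiber products of the map is a standard technique; see for example \cite{GVZ}.

\begin{proof}[Proof of Theorem \ref{thm:connected}]
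(i) The set $P=\GP{e}$ is connected and semi-algebraic, so it has a universal cover $\widehat P$. Since $\bar e$ is contractible, $\widetilde Z$ lifts to a map $g\colon\bar e\to\widehat P$. For $(V,V')\in\T_2(e)$ there is a unique deck transformation taking $g(V)$ to $g(V')$. It is a locally constant function of $(V,V')$ and is the identity on the diagonal. By Theorem \ref{thm:tuples}(i) it is always the identity.

Thus $g$ is constant on the fibers of the quotient map $\bar e\to P$, and it descends to a continuous section of $\widehat P\to P$. Hence $P$ is simply connected.

(ii) By Theorem \ref{thm:ball} we may assume $\ell\ge2$. Let $\Delta^r$ be the standard simplex, and consider the compact semi-algebraic set
\[
X=\{(\lambda_0V^0,\dots,\lambda_rV^r) : \lambda\in\Delta^r,\ (V^0,\dots,V^r)\in\T_{r+1}\}.
\]
The equations $(\lambda_iV^i)R^\top=\lambda_iI$ recover $\lambda$, so there is a continuous map $X\to\Delta^r$. Its fiber over $\lambda$ is homeomorphic to $\T_j$ with $j=|\supp\lambda|$. This is contractible: for $j=1$ it is $B$, and for $2\le j\le r+1$ Theorem \ref{thm:tuples}(ii) applies. By Theorem \ref{thm:Smale}, $X$ is contractible.

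The matrix $\sum_i\lambda_iV^iZ^\top=V^0Z^\top$ defines a second map $X\to\A_{n,2,m}(Z)$. Each of its fibers is the join of $r+1$ copies of a nonempty fiber of $\widetilde Z$, and is therefore $(r-1)$-connected. By Theorem \ref{thm:Smale}, the map is surjective on $\pi_i$ for $i\le r$. So these homotopy groups of the amplituhedron vanish.
\end{proof}

\subsection{Conventions and standard facts}\label{sec:conventions}
Write $d=k+m$. Let $z_1,\dots,z_n$ be the columns of $Z$, let $e_1,\dots,e_n$ be the standard row vectors, and let $K=\{v\in\R^n: vZ^\top=0\}$. Sign changes of a vector are counted ignoring zeros. We use the following classical facts \cite{GK,Karp}.
\begin{enumerate}[(F1)]
\item A vector in a totally nonnegative $k$-plane has at most $k-1$ sign changes.
\item If $Z$ is positive, every nonzero vector of $K$ has at least $d$ sign changes.
\item If $Z$ is positive, then $K^{\rm alt}=\{((-1)^tv_t)_t : v\in K\}$ is the row span of a positive $\ell\times n$ matrix. Hence its nonzero vectors have at most $\ell-1$ zeros and at most $\ell-1$ sign changes.
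\item If $Z$ is positive, its row span contains the rows of a positive $i\times n$ matrix for every $1\le i\le d$.
\end{enumerate}
For (F4), put $z_0=\sum_{t=1}^d(-\varepsilon)^{t-1}z_t$ with $\varepsilon>0$ small. Then $(z_0,z_1,\dots,z_n)$ is positive, so the images of $z_1,\dots,z_n$ in $\R^d/\R z_0$ form a positive matrix in a suitable basis. Now iterate.

\section{Proof of Theorem \ref{thm:tuples}}\label{sec:tuples}

Throughout this section $k=2$. Let $\rho_1,\dots,\rho_n\in\R^2$ be the columns of $R$. Since $R$ is positive, they have arguments $\sigma_1<\dots<\sigma_n<\sigma_1+\pi$. Put $\Sigma_t=[\sigma_t-\frac\pi2,\sigma_t+\frac\pi2]$. Let $J$ be the rotation of $\R^2$ by $\frac\pi2$, so that $\det(x,y)=\langle Jx,y\rangle$.

For a $2\times n$ matrix $V$ with columns $c_1,\dots,c_n$ and nonnegative minors, define the convex cone
\[
C_t(V)=\{\phi\in\R^2 : \det(c_s,\phi)\ge0\text{ for }s<t,\ \ \det(\phi,c_s)\ge0\text{ for }s>t\}.
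\]
It consists of the vectors that can replace the $t$-th column without creating a negative minor. It contains $c_t$ and the nearest nonzero column on either side of $t$. In particular it contains $c_{t-1}$ and $c_{t+1}$ for $1<t<n$, and it is nonzero if $V$ has rank two.

\begin{lemma}\label{lem:angles}
Let $V\in B$.
\begin{enumerate}[\rm (a)]
\item Every nonzero $\phi\in C_t(V)$ has an argument in $\Sigma_t$. This argument is interior to $\Sigma_t$ unless all $c_s$ with $s\ne t$ are multiples of $\phi$. In particular, a nonzero column $c_t$ has an argument $\theta_t$ in the interior of $\Sigma_t$.
\item A unit vector with argument $\vartheta\in\R$ lies in $C_t(V)$ if, for all nonzero columns $c_s$,
\begin{equation}\label{eq:intervals}
\vartheta\in[\theta_s,\theta_s+\pi]\ \text{ for } s<t,\qquad \vartheta\in[\theta_s-\pi,\theta_s]\ \text{ for } s>t .
\end{equation}
If $\vartheta\in\Sigma_t$, this condition is also necessary.
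\item The arguments in $\Sigma_t$ of the nonzero vectors of $C_t(V)$ form a closed interval. Either $C_t(V)$ contains no line, or this interval is all of $\Sigma_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normalization $\sum_s c_s\rho_s^\top=I$ gives $\sum_s\det(\rho_t,\rho_s)\,c_s=J\rho_t$. Hence
\begin{equation}\label{eq:pairing}
\langle\phi,\rho_t\rangle=\det(\phi,J\rho_t)=\sum_{s\ne t}\det(\phi,c_s)\det(\rho_t,\rho_s).
\end{equation}
For $\phi\in C_t(V)$ every term is nonnegative. This proves (a); the last assertion uses that $V$ has rank two.

Sufficiency in (b) is clear. For necessity, let $s<t$ and $\vartheta\in\Sigma_t$. Then $\vartheta-\theta_s\in(-\pi,2\pi)$, and in this range the sine is nonnegative only on $[0,\pi]$. The case $s>t$ is symmetric.

By (a), the convex cone $C_t(V)$ lies in the half-plane $\langle\,\cdot\,,\rho_t\rangle\ge0$. If it contains no line, its arguments form an interval. Suppose it contains a line $\R\phi$. Then all $c_s$ with $s\ne t$ are multiples of $\phi$, and $c_t$ is not. So $C_t(V)$ contains $\pm\phi$ and $c_t$, and is the whole half-plane.
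\end{proof}

Applying (b) to $\phi=c_t$ shows that the arguments $\theta_t$ of the nonzero columns increase weakly, and that any two differ by at most $\pi$.

\subsection{Sliding two points together}

\begin{proof}[Proof of Theorem \ref{thm:tuples}(i)]
By the last remark, the cell $e$ is described by a set of loops (zero columns) and a partition of the other indices into classes of parallel columns, which are cyclic intervals among those indices.

Apply the shift $(x_1,\dots,x_n)\mapsto(x_2,\dots,x_n,-x_1)$ to the columns of $V$, $Z$ and $R$ simultaneously. This preserves $VZ^\top$, the nonnegativity of $V$, and the positivity of $R$. So we may assume that all classes are ordinary intervals. From now on $t$ runs over the indices that are not loops.

Let $V\in\bar e$. Two nonzero columns in one class have the same argument. Otherwise their arguments would differ by $\pi$, every column outside the class would be parallel to them, and $V$ would have rank one. Assign this common argument to every index of the class. To a class with only zero columns, assign the argument of the nearest nonzero column before it, or after it if there is none before.

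We obtain a weakly increasing sequence $(\theta_t)$ that is constant on classes and varies by at most $\pi$. Each $\theta_t$ lies in the interior of $\Sigma_t$. For $c_t\ne0$ this is Lemma \ref{lem:angles}(a). For $c_t=0$, the number $\theta_t$ satisfies \eqref{eq:intervals}, so the corresponding unit vector lies in $C_t(V)$. By (a) it has an argument $\vartheta$ in the interior of $\Sigma_t$. Now $\theta_t=\theta_s$ for some nonzero column $c_s$, so (b) forces $\vartheta=\theta_t$.

Let $(V,V')\in\T_2(e)$, with sequences $(\theta_t)$ and $(\theta'_t)$. Put
\[
\mu_t=\tfrac12(\theta_t+\theta'_t),\qquad \delta_t=\tfrac12(\theta_t-\theta'_t).
\]
Then $|\delta_t|<\frac\pi2$. Identify $\R^2$ with $\mathbb C$, and write the columns of $V$ and $V'$ as $a_te^{i(\mu_t+\delta_t)}$ and $b_te^{i(\mu_t-\delta_t)}$ with $a_t,b_t\ge0$. For $0\le\varepsilon\le1$ set
\[
p_t=\frac{\sinc\delta_t}{\sinc\varepsilon\delta_t},\qquad q_t=\frac{\varepsilon\cos\delta_t}{\cos\varepsilon\delta_t},
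\]
where $\sinc x=(\sin x)/x$ and $\sinc 0=1$. These numbers are continuous in $\varepsilon$, and $p_t>0$. The ratio $q_t/p_t$ equals $\tan(\varepsilon\delta_t)/\tan\delta_t$, or $\varepsilon$ if $\delta_t=0$, so $0\le q_t\le p_t$.

Let $V_\varepsilon$ and $V'_\varepsilon$ have zero columns at the loops, and otherwise the columns
\[
\Big(\frac{p_t+q_t}2a_t+\frac{p_t-q_t}2b_t\Big)e^{i(\mu_t+\varepsilon\delta_t)}
\qquad\text{and}\qquad
\Big(\frac{p_t-q_t}2a_t+\frac{p_t+q_t}2b_t\Big)e^{i(\mu_t-\varepsilon\delta_t)} .
\]
The sequences $(\mu_t\pm\varepsilon\delta_t)$ are convex combinations of $(\theta_t)$ and $(\theta'_t)$. So they increase weakly, are constant on classes, and vary by at most $\pi$.

The matrix $V$ has two nonzero columns whose arguments differ by a number in $(0,\pi)$. The same two columns of $V_\varepsilon$ have this property, since $(\theta_t)$ has weight at least $\frac12$ in the convex combination. The same holds for $V'_\varepsilon$. Thus both matrices represent points of $\bar e$.

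The difference of their $t$-th columns is
\[
e^{i\mu_t}\big(q_t(a_t-b_t)\cos\varepsilon\delta_t+i\,p_t(a_t+b_t)\sin\varepsilon\delta_t\big)
=\varepsilon\, e^{i\mu_t}\big((a_t-b_t)\cos\delta_t+i(a_t+b_t)\sin\delta_t\big).
\]
That is, $V_\varepsilon-V'_\varepsilon=\varepsilon(V-V')$, and therefore $V_\varepsilon Z^\top=V'_\varepsilon Z^\top$. The row spans form a path in $\T_2(e)$ from $(V,V')$ at $\varepsilon=1$ to the diagonal at $\varepsilon=0$. The diagonal is a copy of $\bar e$, which is path connected.
\end{proof}

\subsection{Tuples that agree at an index}

From now on $Z$ is positive and $\ell\ge2$. We say that a tuple $(V^1,\dots,V^j)\in\T_j$ \emph{agrees at $t$} if
\[
C_t(V^1)\cap\dots\cap C_t(V^j)\ne\{0\}.
\]
This is a closed semi-algebraic condition. It is unaffected by multiplying all $V^i$ on the left by one matrix of positive determinant. We show that a pair agrees at all but a few indices, and that the tuples agreeing at prescribed indices form a contractible space.

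The count uses the case $k=2$ of the Grassmann convexity conjecture, proved by Saldanha, Shapiro \& Shapiro.

\begin{theorem}[{\cite{SSS}}]\label{thm:SSS}
Let $\mathcal S$ be the solution space of a disconjugate linear differential equation of order $\ell$ on an interval. That is, $\mathcal S$ is an $\ell$-dimensional space of smooth functions whose nonzero elements have at most $\ell-1$ zeros, counted with multiplicity. Then the Wronskian of two linearly independent elements of $\mathcal S$ has at most $2(\ell-2)$ zeros.
\end{theorem}

\begin{lemma}\label{lem:discrete}
Let $x_1,\dots,x_n$ be the columns of a $2\times n$ matrix with rows in $K^{\rm alt}$, and suppose that all $\omega_t=\det(x_t,x_{t+1})$ are nonzero. Then $(\omega_1,\dots,\omega_{n-1})$ has at most $2(\ell-2)$ sign changes.
\end{lemma}

\begin{proof}
For $N>0$ and $u\in K^{\rm alt}$ put $f_u(y)=\sum_su_se^{N(sy-s^2/2)}$. By Descartes' rule of signs and (F3), for $u\ne0$ this function has at most $\ell-1$ real zeros, counted with multiplicity. So Theorem \ref{thm:SSS} applies to these functions. The Wronskian of the two functions given by the rows is
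\[
Ne^{Ny^2}\sum_{s<s'}(s'-s)\det(x_s,x_{s'})\,e^{-N((s-y)^2+(s'-y)^2)/2}.
\]
At $y=t+\frac12$ the term $(s,s')=(t,t+1)$ dominates as $N\to\infty$. For large $N$ the Wronskian therefore has the sign of $\omega_t$ at $t+\frac12$, for every $t$.
\end{proof}

\begin{lemma}\label{lem:count}
A pair $(V,V')\in\T_2$ fails to agree at no more than $7\ell-9$ of the indices $2,\dots,n-1$.
\end{lemma}

\begin{proof}
We may assume $V\ne V'$. Let $c_s$ and $c'_s$ be the columns of $V$ and $V'$, and put $x_s=(-1)^s(c_s-c'_s)$. The rows of $(x_1,\dots,x_n)$ lie in $K^{\rm alt}$. By (F3) at most $\ell-1$ of the $x_s$ vanish. Discard the at most $3(\ell-1)$ indices $t$ for which one of $x_{t-1},x_t,x_{t+1}$ is zero.

Let $t$ be a remaining index at which the pair does not agree. By Lemma \ref{lem:angles}(c), neither $C_t(V)$ nor $C_t(V')$ contains a line. They meet only in $0$, so some linear form $\nu_t$ is positive on $C_t(V)\setminus\{0\}$ and negative on $C_t(V')\setminus\{0\}$. Hence $\nu_t(c_s-c'_s)>0$ for $s=t-1,t,t+1$. In other words,
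\begin{equation}\label{eq:alternate}
\nu_t(x_{t-1}),\ \nu_t(x_t),\ \nu_t(x_{t+1})\quad\text{alternate strictly in sign.}
\end{equation}

These finitely many conditions are open. Perturbing the two rows within $K^{\rm alt}$, we may keep them all and assume that every $\omega_s=\det(x_s,x_{s+1})$ is nonzero and that the first row has no zero entry.

By Lemma \ref{lem:discrete}, there are at most $2(\ell-2)$ indices $t$ with $\omega_{t-1}\omega_t<0$. Suppose instead that $\omega_{t-1}\omega_t>0$ and that \eqref{eq:alternate} holds. Apply $\nu_t$ to the identity
\[
\omega_t\,x_{t-1}-\det(x_{t-1},x_{t+1})\,x_t+\omega_{t-1}\,x_{t+1}=0 .
\]
This shows that all three coefficients have the same sign. So the first row changes sign between positions $t-1$ and $t+1$. By (F3) this happens for at most $2(\ell-1)$ indices $t$.

The three bounds add up to $7\ell-9$.
\end{proof}

\begin{lemma}\label{lem:persist}
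Let $(V^1,\dots,V^j)\in\T_j$, let $\phi$ be a unit vector in $\bigcap_iC_t(V^i)$, and let $\tau\ge0$. Let $W^i$ arise from $V^i$ by adding $\tau\phi$ to the $t$-th column. If the tuple agrees at $t'$, then $\bigcap_iC_{t'}(W^i)\ne\{0\}$.
\end{lemma}

\begin{proof}
This is clear for $t'=t$. We treat $t'>t$, the other case being symmetric. Let $\vartheta\in\Sigma_t$ be the argument of $\phi$, and let $\vartheta'\in\Sigma_{t'}$ be the argument of a nonzero vector in $\bigcap_iC_{t'}(V^i)$. Let $\vartheta''$ be the point of $[\vartheta,\vartheta+\pi]$ nearest to $\vartheta'$, and let $\phi''$ be the unit vector with this argument.

Fix $i$ and a nonzero column $c_s$ of $V^i$ with $s\ne t'$. Let $I_s$ be the interval that \eqref{eq:intervals} attaches to $s$ at the index $t'$. It contains $\vartheta'$. It also meets $[\vartheta,\vartheta+\pi]$:
\begin{itemize}
\item for $s<t$ or $s>t'$, it contains $\vartheta$;
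\item for $t<s<t'$, it contains $\vartheta+\pi$;
\item for $s=t$, we have $|\theta_t-\vartheta|<\pi$.
\end{itemize}
Hence $\vartheta''\in I_s$. By Lemma \ref{lem:angles}(b), $\phi''\in C_{t'}(V^i)$ for all $i$. Since also $\det(\phi,\phi'')\ge0$, we get $\phi''\in C_{t'}(W^i)$.
\end{proof}

For a nonempty set $S\subseteq\{1,\dots,n\}$, let $\T_j^S$ be the set of tuples that agree at every index in $S$.

\begin{lemma}\label{lem:contractible}
The space $\T_j^S$ is contractible.
\end{lemma}

\begin{proof}
Fix $t\in S$. Let $E$ be the compact semi-algebraic set of pairs consisting of a tuple in $\T_j^S$ and a unit vector $\phi\in\bigcap_iC_t(V^i)$. The projection $E\to\T_j^S$ is surjective, and its fibers are closed intervals by Lemma \ref{lem:angles}(c). By Theorem \ref{thm:Smale} it suffices to show that $E$ is contractible.

Consider the convex cone
\[
H=\{u\in\R^n : u_s\le0\text{ for }s<t,\ \ u_s\ge0\text{ for }s>t\}.
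\]
Its vectors have at most one sign change. By (F2), applied to $R$ and to $Z$, no nonzero vector of $H$ lies in the kernel of either matrix. Therefore
\[
U=\{(u^1,\dots,u^j)\in H^j : u^1Z^\top=\dots=u^jZ^\top,\ \ |u^1R^\top|=1\}
\]
is homeomorphic to the set of rays of a closed convex cone. This cone is not a linear subspace, so $U$ is compact and contractible.

The row $u^i=(J\phi)^\top V^i$ has entries $\det(\phi,c^i_s)$, where $c^i_s$ are the columns of $V^i$. So $\phi\in C_t(V^i)$ means exactly that $u^i\in H$. Moreover $u^iR^\top=(J\phi)^\top$. We thus obtain a map $f\colon E\to U$, and we claim that its fibers are contractible.

Fix $(u^1,\dots,u^j)\in U$. This determines $\phi$. The matrix $V^i$ is then determined by the row $w^i=\phi^\top V^i$, because $c^i_s=w^i_s\phi+u^i_sJ\phi$. The tuple lies in $\T_j$ if and only if
\[
w^iR^\top=\phi^\top,\qquad w^1Z^\top=\dots=w^jZ^\top,\qquad w^i_su^i_{s'}-w^i_{s'}u^i_s\ge0\quad(s<s').
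\]
These linear conditions define a convex set $Q$. The fiber of $f$ is the part of $Q$ that agrees at all indices of $S$.

We use the following observation. If $e_t$ lies in the row span of every $V^i$, then the tuple agrees at every index $t'$. Indeed, $\rho_t^\top V^i=e_t$ for all $i$ by the normalization, and one of $\pm e_t$ has the sign pattern required at $t'$.

Suppose first that some $u^i$ is a multiple of $e_t$. Each difference $u^{i'}-u^i$ then lies in $H\cap K=\{0\}$, so all the $u^{i'}$ are equal. By the observation, the fiber is all of $Q$. It is nonempty, since we may take every $V^{i'}$ to span the same coordinate plane through $e_t$.

Suppose now that no $u^i$ is a multiple of $e_t$. Then
\[
\langle\phi,\rho_t\rangle=\sum_su^1_s\det(\rho_t,\rho_s)>0,
\]
so there are unique numbers $\alpha>0$ and $\beta$ with $\alpha\rho_t+\beta J\phi=\phi$. The rows $w^i_*=\alpha e_t+\beta u^i$ define a point of $Q$. By the observation, it lies in the fiber.

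Let $(w^i)$ be any point of the fiber and let $0\le\lambda<1$. Consider the tuple given by the rows $(1-\lambda)w^i+\lambda w^i_*$. It arises from the tuple given by $(w^i)$ in two steps. First add $\frac{\lambda\alpha}{1-\lambda}\phi$ to the $t$-th columns. Then multiply all matrices by one matrix of positive determinant. By Lemma \ref{lem:persist}, the new tuple agrees at all indices of $S$. So the fiber is star-shaped with center $(w^i_*)$.

In both cases the fiber is nonempty and contractible. Theorem \ref{thm:Smale} shows that $E$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tuples}(ii)]
The hypothesis gives $n-2>(7\ell-9)\binom j2$. By Lemma \ref{lem:count}, every tuple in $\T_j$ has an index $t$ at which all its pairs agree. Pairwise intersecting intervals have a common point, so by Lemma \ref{lem:angles}(c) the whole tuple agrees at $t$.

Consider the compact semi-algebraic set
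\[
\{(\mathbf V,\lambda)\in\T_j\times\Delta^{n-1} : \mathbf V\in\T_j^{\,\supp\lambda}\}.
\]
Its fibers over $\T_j$ are nonempty simplices, by what we have just shown. Its fibers over $\Delta^{n-1}$ are contractible, by Lemma \ref{lem:contractible}. Applying Theorem \ref{thm:Smale} to both projections shows that $\T_j$ is contractible.
\end{proof}

\section{Proof of Theorem \ref{thm:ball}}

A \emph{Jacobi matrix} is a real tridiagonal matrix whose entries next to the diagonal are positive. The idea of contracting the amplituhedron along a linear flow is due to Galashin, Karp \& Lam \cite{GKL}. Bloch \& Karp \cite{BK} carried it out for flows generated by Jacobi matrices, and showed that such a flow exists when $\ell\le2$. What is new here is the case $\ell=3$ of the following lemma.

\begin{lemma}\label{lem:Jacobi}
If $Z$ is positive and $\ell\le3$, there is an $n\times n$ Jacobi matrix $A$ with $KA\subseteq K$.
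\end{lemma}

\begin{proof}
For $\ell=0$ any Jacobi matrix works. Otherwise, by (F3), $K$ is the row span of a matrix $N$ with columns $(-1)^t\kappa_t$, where $(\kappa_1,\dots,\kappa_n)$ is a positive $\ell\times n$ matrix.

It suffices to find a linear map $L$ of $\R^\ell$ and real numbers $\alpha_t,\beta_t,\gamma_t$, with $\alpha_t>0$ and $\gamma_t>0$, such that
\begin{equation}\label{eq:three}
L\kappa_t=\alpha_t\kappa_{t-1}+\beta_t\kappa_t+\gamma_t\kappa_{t+1}\qquad(1\le t\le n),
\end{equation}
where $\kappa_0=\kappa_{n+1}=0$. Indeed, the Jacobi matrix with $A_{t-1,t}=\alpha_t$, $A_{t,t}=-\beta_t$ and $A_{t+1,t}=\gamma_t$ then satisfies $NA=-LN$.

For $\ell=1$, take $L=0$ and $\alpha_t=\gamma_t=1$, and solve for $\beta_t$.

For $\ell\ge2$ the vectors $\kappa_1$ and $\kappa_n$ are linearly independent. Choose a linear map $L_1$ with $L_1\kappa_1=\kappa_2$ and $L_1\kappa_n=\kappa_{n-1}$. It satisfies \eqref{eq:three} for $t=1$ and $t=n$.

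Let $\ell=2$ and $1<t<n$. Then $\kappa_t$ is a positive combination of the basis $\kappa_{t-1},\kappa_{t+1}$. So is $L_1\kappa_t-\beta_t\kappa_t$ if $\beta_t$ is sufficiently negative. Hence $L=L_1$ works.

Let $\ell=3$. Put
\[
q=\kappa_1+\dots+\kappa_n,\qquad L_0x=\det(\kappa_1,x,\kappa_n)\,q .
\]
Then $L_0\kappa_1=L_0\kappa_n=0$, and $L_0\kappa_t$ is a positive multiple of $q$ for $1<t<n$. Expand $q$ in the basis $\kappa_{t-1},\kappa_t,\kappa_{t+1}$. By Cramer's rule, the coefficients of $\kappa_{t-1}$ and $\kappa_{t+1}$ have the signs of
\[
\sum_s\det(\kappa_s,\kappa_t,\kappa_{t+1})\qquad\text{and}\qquad\sum_s\det(\kappa_{t-1},\kappa_t,\kappa_s).
\]
A cyclic permutation of three columns is even, so all terms are nonnegative and both sums are positive. Thus $L_0$ satisfies \eqref{eq:three} for $1<t<n$.

At these indices the condition is open in $L$. Therefore $L=L_0+\varepsilon L_1$ satisfies \eqref{eq:three} for all $t$ when $\varepsilon>0$ is small.
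\end{proof}

The rest of the proof follows \cite{GKL,BK}. We may assume $m\ge1$. Let $A$ be as in Lemma \ref{lem:Jacobi}. We use three classical properties of Jacobi matrices \cite{GK,Karlin}:
\begin{itemize}
\item $A$ has real eigenvalues $\lambda_1>\dots>\lambda_n$, with row eigenvectors $u_1,\dots,u_n$;
\item a nonzero combination of $u_p,\dots,u_q$ has at least $p-1$ and at most $q-1$ sign changes;
\item all minors of $\exp(\tau A)$ are positive for $\tau>0$.
\end{itemize}
The invariant subspace $K$ is spanned by $\ell$ of the eigenvectors. By (F2) these are $u_{d+1},\dots,u_n$.

By (F1), a point $V\in\nng{k}{n}$ meets the span of $u_{k+1},\dots,u_n$ only in $0$. So it has a unique basis of the form $u_i+\sum_{j>k}x_{ij}u_j$, $1\le i\le k$. In the analogous chart of $\gr_k(\R^d)$, the map $\widetilde Z$ is the coordinate projection onto $(x_{ij})_{i\le k<j\le d}\in\R^{km}$.

Let $O\subset\R^{km}$ be the image of the positive Grassmannian. It is open and bounded, and its closure is the amplituhedron. The flow $V\mapsto V\exp(\tau A)$ descends to
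\[
f_\tau\colon (x_{ij})\longmapsto(e^{\tau(\lambda_j-\lambda_i)}x_{ij}).
\]
For $\tau>0$, the map $f_\tau$ strictly decreases the norm of every nonzero point. By the Cauchy--Binet formula, it maps $\overline O$ into $O$. By \cite[Lemma 2.3]{GKL}, a bounded open set with such a flow has a closure homeomorphic to a closed ball. \qed

\medskip
Corank three is the limit of Lemma \ref{lem:Jacobi}. Jacobi matrices depend on $3n-2$ parameters. Each has finitely many invariant subspaces, and these do not change under $A\mapsto aA+bI$. So the kernels $K$ that admit one form a set of dimension at most $3n-4$. This is less than $\dim\gr_\ell(\R^n)=\ell d$ as soon as $(\ell-3)(d-3)>5$.

\section{Proof of Theorem \ref{thm:flags}}

We have $\F_{j,j}(Z)=\A_{n,j,d-j}(Z)$, and $\F_{1,1}(Z)$ is a convex polytope. All the spaces involved are compact and semi-algebraic. By Theorem \ref{thm:Smale} and induction, it suffices to show that for $j<i\le k$ the forgetful map $\F_{j,i}(Z)\to\F_{j,i-1}(Z)$ has nonempty contractible fibers.

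Fix a point of $\F_{j,i-1}(Z)$, and let $Y$ be its largest subspace. Call a matrix $V$ a \emph{lift} if it has $i-1$ rows and nonnegative maximal minors, and its row span is the largest member of a totally nonnegative flag that maps to the chosen point. For a lift $V$, consider the convex cone
\[
D(V)=\Big\{w\in\R^n : \text{all maximal minors of }\begin{pmatrix}V\\ w\end{pmatrix}\text{ are nonnegative}\Big\}.
\]
The totally nonnegative $i$-planes containing the row span of $V$ are obtained by adjoining the vectors of $D(V)$ that lie outside this row span.

By (F4), choose positive matrices $R_{i-1}$ and $R_i$, with $i-1$ and $i$ rows taken from the row span of $Z$. Put
\[
h(w)=\det\Big(\begin{pmatrix}V\\ w\end{pmatrix}R_i^\top\Big)\Big/\det\big(VR_{i-1}^\top\big).
\]
This depends only on $Y$ and on the class of $wZ^\top$ in $\R^d/Y$. So it defines a linear form $h$ on $\R^d/Y$ that is the same for all lifts. By the Cauchy--Binet formula, $h(w)>0$ for every $w\in D(V)$ outside the row span of $V$. Hence the fiber is homeomorphic to the union, over all lifts $V$, of the convex sets
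\[
Q(V)=\{wZ^\top+Y : w\in D(V),\ h(w)=1\}.
\]

We show that these sets have a common point. Let $t$ be the largest index with $z_t\notin Y$, and let $V$ be any lift. For $s>t$, some $v$ in the row span of $V$ satisfies $v-e_s\in K$. By (F1), this difference has at most $(i-2)+2\le k<d$ sign changes. By (F2) it is zero. So $e_{t+1},\dots,e_n$ lie in the row span of $V$, and every nonzero maximal minor of $V$ uses all the columns $t+1,\dots,n$.

Expanding along the last row now gives $(-1)^{n-t}e_t\in D(V)$. This vector is not in the row span of $V$, since $z_t\notin Y$. Therefore $Q(V)$ contains the unique point of the line $\R(z_t+Y)$ at which $h=1$.

This point does not depend on $V$. The fiber is thus a union of convex sets with a common point, and it is contractible. \qed

\begin{thebibliography}{99}

\bibitem{AT} N. Arkani-Hamed and J. Trnka, \emph{The amplituhedron}, J. High Energy Phys. (2014), no.~10, 030.

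\bibitem{BKX} G. T. Barkley, S. N. Karp, and K. Xie, \emph{From amplituhedra to flagtopes}, arXiv:2610.37017.

\bibitem{BGPZ} P. V. M. Blagojevi\'c, P. Galashin, N. Pali\'c, and G. M. Ziegler, \emph{Some more amplituhedra are contractible}, Selecta Math. (N.S.) 25 (2019), article 8.

\bibitem{BK} A. M. Bloch and S. N. Karp, \emph{Gradient flows, adjoint orbits, and the topology of totally nonnegative flag varieties}, Comm. Math. Phys. 398 (2023), 1213--1289.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{ELT} C. Even-Zohar, T. Lakrec, and R. J. Tessler, \emph{The amplituhedron BCFW triangulation}, Invent. Math. 239 (2025), 1009--1138.

\bibitem{GVZ} A. Gabrielov, N. Vorobjov, and T. Zell, \emph{Betti numbers of semialgebraic and sub-Pfaffian sets}, J. London Math. Soc. 69 (2004), 27--43.

\bibitem{GKL} P. Galashin, S. N. Karp, and T. Lam, \emph{The totally nonnegative Grassmannian is a ball}, Adv. Math. 397 (2022), 108123.

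\bibitem{GK} F. R. Gantmacher and M. G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, AMS Chelsea, 2002.

\bibitem{Karlin} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{Karp} S. N. Karp, \emph{Sign variation, the Grassmannian, and total positivity}, J. Combin. Theory Ser. A 145 (2017), 308--339.

\bibitem{KW} S. N. Karp and L. K. Williams, \emph{The $m=1$ amplituhedron and cyclic hyperplane arrangements}, Int. Math. Res. Not. (2019), no.~5, 1401--1462.

\bibitem{Lam16} T. Lam, \emph{Totally nonnegative Grassmannian and Grassmann polytopes}, Current Developments in Mathematics 2014, Int. Press, 2016, 51--152.

\bibitem{Lam26} T. Lam, \emph{The amplituhedron is a ball}, arXiv:2612.04015.

\bibitem{Postnikov} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{RW} K. Rietsch and L. Williams, \emph{Discrete Morse theory for totally non-negative flag varieties}, Adv. Math. 223 (2010), 1855--1884.

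\bibitem{SSS} N. Saldanha, B. Shapiro, and M. Shapiro, \emph{Grassmann convexity and multiplicative Sturm theory, revisited}, Mosc. Math. J. 21 (2021), 613--637.

\bibitem{Smale} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957), 604--610.

\bibitem{Whitehead} J. H. C. Whitehead, \emph{Combinatorial homotopy. I}, Bull. Amer. Math. Soc. 55 (1949), 213--245.

\end{thebibliography}

\end{document}
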